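\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{A Simple Method For Generating Gray Codes\\ With Constant Average Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $d$ bits must cycle through all $2^d$ values, one bit changing at a time, with no other memory available. Jansens showed that this can be done while reading at most $6\log d$ bits per step on average, and that the average falls further when several bits may change. We give a short proof of a stronger statement: for every $d$, it is enough to change one bit and to read $21/4$ bits on average. The code is obtained by joining copies of a single cycle of length $16$, all running in the same direction.
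\end{abstract}

\section{Introduction}

\subsection{Problem Statement}

A \emph{code} of \emph{dimension} $d$ and \emph{length} $L$ is a cyclic sequence of $L$ distinct strings of $d$ bits. It is a \emph{Gray code} if each step changes one bit, and a \emph{quasi-Gray code} if each step changes a bounded number of bits. Its \emph{space efficiency} is $L/2^d$, and it is \emph{space-optimal} if $L=2^d$.

A generating algorithm turns the current string into the next one, and remembers nothing else between steps. The problem is to keep small the number of bits it writes, and the number of bits it reads averaged over the $L$ steps.

\subsection{Definitions}

Two strings are \emph{adjacent} if they differ in exactly one bit. A space-optimal Gray code is thus a directed Hamiltonian cycle of the hypercube $\{0,1\}^d$. Logarithms are binary, $\log^{(c)}$ is the $c$-fold iterate of $\log$, and $\log^*d$ is the least $c$ with $\log^{(c)}d\le 1$.

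\subsection{Results Summary}

The central result of Jansens' thesis \cite[Theorem 4.5]{Jansens} is a space-optimal Gray code, for each $d\ge2$, that reads at most $6\log d$ bits on average. The trade-offs between reading and writing in the thesis are built on it. Our Theorem~\ref{thm:main} implies that result together with all of its space-optimal consequences, as Table~\ref{table:results} shows. The generating algorithm is not recursive, and its cost is found by summing one geometric series. No result from the literature is used in any proof.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
Average Read & Worst-Case Read & Worst-Case Written & Reference\\ \hline
$6\log d$ & $d$ & $1$ & \cite[Theorem 4.5]{Jansens}\\
$6\log^{(2c-1)}d+11$ & $d$ & $c$ & \cite[Theorem 4.10]{Jansens}\\
$17$ & $d$ & $\lfloor(\log^*d+5)/2\rfloor$ & \cite[Corollary 4.11]{Jansens}\\ \hline
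$21/4$ & $d$ & $1$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Upper bounds for space-optimal codes. The second and third rows require $d$ to be large.}
\label{table:results}
\end{table}

The thesis also gives lazy counters, which omit a few strings in return for reading few bits in the worst case. Theorem~\ref{thm:lazy} recovers their bounds as an application.

\subsection{Organization of the paper}

Section~\ref{sec:previous} reviews earlier work. Section~\ref{sec:dats} recalls the model and makes two observations, from which Section~\ref{sec:crossing} derives the main theorem. Section~\ref{sec:lazy} treats lazy counters, and Section~\ref{sec:conclusion} concludes.

\section{Previous work}\label{sec:previous}

\subsection{Gray codes}

The Binary Reflected Gray Code (BRGC) \cite{Gray} has a classical description by two alternating moves: flip the first bit, and flip the bit after the first $1$ (see Knuth \cite{Knuth}). Either move reads few bits on average. The expense lies in choosing between them, since the choice depends on the parity of the whole string.

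Joining short cycles along a spanning tree is also a standard technique. Batagelj and Pisanski \cite{BP} treat the product of a tree and a cycle, and M\"utze \cite{Mutze} surveys Gray code constructions in general. In the usual join, two parallel copies of a cycle each lose an edge and are connected by two new edges. The copies then run in opposite directions, so in a hypercube the direction of a copy is again a parity. We borrow both the two moves and the joining technique. What we add is a join that lets all copies keep the same direction.

\subsection{Quasi-Gray codes}

The closest work is that of Jansens \cite{Jansens} and its conference version by Bose \emph{et al.}~\cite{Bose}. Their Recursive Partition Gray Code compares the two halves of the string, and then advances one half or moves the other back. For general $d$, the analysis in \cite{Jansens} follows increments and decrements together, through separate cases for odd and even dimensions, and uses numerical maximization. A further induction gives the trade-off with the number of bits written. We know of no earlier space-optimal code with one write and a constant average number of reads.

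A constant average was known when extra state is allowed. Rahman and Munro \cite{RM} obtain it with one additional bit and four writes. The tape machines of Amarilli \emph{et al.}~\cite{Amarilli} generate a Gray code with constant delay, but keep a control state and a head position outside the string.

\subsection{Upper and lower bounds}

Fredman \cite{Fredman} introduced the model used here. For space-optimal codes the worst-case number of bits read is at least $d/2$, by Raskin \cite{Raskin}, and Brodal \emph{et al.}~\cite{Brodal} achieve $d-1$ with three writes. If $O(d)$ strings may be omitted, Chakraborty \emph{et al.}~\cite{Chakraborty} achieve $\log d+O(1)$ reads and two writes in the worst case.

\section{Decision Assignment Trees}\label{sec:dats}

\subsection{The model}

A \emph{Decision Assignment Tree} (DAT) is a binary decision tree on the bits of the current string, in which each leaf assigns fixed values to some fixed positions. Any deterministic procedure that reads some bits and then flips some of the bits it has read is a DAT. We may assume that no bit is read twice. For a space-optimal code, the average number of bits read is the expected number read on a uniformly random string.

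\subsection{Assembling cycles}

Call a directed path $v_0\to v_1\to\dots\to v_5$ in the hypercube a \emph{window} if $v_0$ is adjacent to $v_3$ and $v_2$ is adjacent to $v_5$.

\begin{lemma}\label{lem:join}
Let one directed cycle contain a window $v_0\to\dots\to v_5$, and let a second, vertex-disjoint from the first, contain its copy $v_0'\to\dots\to v_5'$ obtained by flipping one fixed bit. Replacing the two windows by the \emph{crossing}
\begin{equation}\label{eq:crossing}
\begin{aligned}
&v_0\to v_1\to v_1'\to v_2'\to v_5',\\
&v_0'\to v_3'\to v_4'\to v_4\to v_3\to v_2\to v_5
\end{aligned}
\end{equation}
gives a single directed cycle of the hypercube through the vertices of both.
\end{lemma}

\begin{proof}
Every arrow joins adjacent strings, and each of the twelve vertices appears once. The result goes from $v_0$ to $v_5'$, along the rest of the second cycle to $v_0'$, from there to $v_5$, and along the rest of the first cycle back to $v_0$.
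\end{proof}

\subsection{The two moves of the BRGC}

Let $y=y_1\dots y_m$ be a bit string, where $m\ge1$. Its \emph{$0$-partner} is obtained by flipping $y_1$. Its \emph{$1$-partner} is obtained by flipping the bit just after the first $1$; if there is no such bit, $y$ has no $1$-partner. Both relations are symmetric. Let $T_m$ be the graph on $\{0,1\}^m$ in which partners are joined by an edge.

\begin{lemma}\label{lem:partners}
The graph $T_m$ is a tree. For a uniformly random $y$, finding and reading the bit to be flipped takes one read for the $0$-partner. For the $1$-partner, doing so (or learning that none exists) takes fewer than three reads in expectation.
\end{lemma}

\begin{proof}
The graph $T_1$ is a single edge. For $m\ge2$, the graph $T_m$ consists of two copies of $T_{m-1}$, one for each value of $y_m$, and the single edge between $0^{m-2}10$ and $0^{m-2}11$. Hence it is a tree.

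For the $1$-partner, read $y_1,y_2,\dots$ up to the bit after the first $1$, or to the end of the string. For $j\ge2$, the bit $y_j$ is read only if the first $j-2$ bits are $0$. The expected number of reads is therefore less than $1+\sum_{j\ge2}2^{2-j}=3$.
\end{proof}

\section{Efficient generation of Gray codes}

\subsection{Crossing Gray Code}\label{sec:crossing}

Let $d=4+m$ with $m\ge1$. Write a string as $(x,y)$, where $x$ has four bits and $y$ has $m$ bits. Let $c_0,\dots,c_{15}$ be the four-bit BRGC, with indices taken modulo $16$:
\[
\begin{array}{rccc}
c_0,\dots,c_7: & \underline{0000\quad 1000\quad 1100\quad 0100\quad 0110\quad 1110} & 1010 & 0010\\[4pt]
c_8,\dots,c_{15}: & \underline{0011\quad 1011\quad 1111\quad 0111\quad 0101\quad 1101} & 1001 & 0001
\end{array}
\]
The two underlined paths are disjoint windows, which we call window $0$ and window $1$.

For each $y$, take the directed cycle $C_y=((c_0,y),\dots,(c_{15},y))$. Whenever $y$ and $y'$ are $t$-partners, replace window $t$ of $C_y$ and window $t$ of $C_{y'}$ by the crossing \eqref{eq:crossing}. Here the primed string is the one with a $1$ in the position where the two differ. We call the result the \emph{Crossing Gray Code}.

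For example, let $d=5$, and write $r$ for $(c_r,0)$ and $r'$ for $(c_r,1)$. The code is
\[
0,\ 1,\ 1',\ 2',\ 5',\ 6',\dots,15',\ 0',\ 3',\ 4',\ 4,\ 3,\ 2,\ 5,\ 6,\dots,15 .
\]

Algorithm~\ref{alg:cross} follows the arrow out of $(x,y)$. Its table is a transcription of \eqref{eq:crossing}.

\medskip
\begin{algorithm}[H]
\caption{CrossIncrement}\label{alg:cross}
\KwIn{$x$: four bits; $y$: $m$ bits}
Read $x$, and write $x=c_{8t+i}$ with $t\in\{0,1\}$ and $0\le i\le7$\;
\eIf{$i\ge5$, or else $y$ has no $t$-partner}{
  $x\leftarrow c_{8t+i+1}$\;
}{
  Let $j$ be the position in which $y$ differs from its $t$-partner\;
  Look up $s$ in the table\quad
  $\begin{array}{c|ccccc}
   i & 0&1&2&3&4\\ \hline
   y_j=0 & 1&*&5&2&3\\
   y_j=1 & 3&2&5&4&*
  \end{array}$\;
  \leIf{$s=*$}{flip $y_j$}{$x\leftarrow c_{8t+s}$}
}
\end{algorithm}

\begin{thm}\label{thm:main}
For every $d\ge1$, some DAT generates a cyclic Gray code of dimension $d$ and length $2^d$ while reading at most $21/4$ bits on average. Each step reads at most $d$ bits and writes exactly one.
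\end{thm}

\begin{proof}
For $d\le4$, use the first $d$ bits of $c_0,\dots,c_{2^d-1}$, and read the whole string. For $d\ge5$, use the Crossing Gray Code.

The cycles $C_y$ partition $\{0,1\}^d$. Insert the crossings one edge of $T_m$ at a time. A string has at most one $t$-partner, so each window is still intact when it is needed. As $T_m$ is a tree, each edge connects two different components of the forest formed by the earlier edges. By Lemma~\ref{lem:join}, we keep exactly one cycle per component. At the end there is one cycle through all $2^d$ strings.

Algorithm~\ref{alg:cross} follows this cycle, flipping one bit that it has read. It always reads the four bits of $x$. It reads $y$ only when $x$ is among the first five strings of a window $t$, and then only to find the $t$-partner and the bit $y_j$. On a random string this happens with probability $5/16$ for each $t$, independently of $y$. By Lemma~\ref{lem:partners}, the average number of bits read is at most
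\[
4+\frac5{16}\cdot1+\frac5{16}\cdot3=\frac{21}{4}. \qedhere
\]
\end{proof}

The previous string can be generated at the same cost: follow the arrows backwards, looking for a partner at the last five strings of a window.

Since $21/4<6\log d$ for $d\ge2$, Theorem~\ref{thm:main} implies \cite[Theorem 4.5]{Jansens}. It also implies \cite[Theorem 4.10 and Corollary 4.11]{Jansens}, where every case allows at least $17$ reads on average and at least one write.

\subsection{Lazy counters}\label{sec:lazy}

The counter below is Jansens' \texttt{WineIncrement}, with the states of $k$ renumbered and our code in its registers. It descends from the counter of Frandsen \emph{et al.}~\cite{Frandsen} and an observation of Brodal reported in \cite{Jansens}.

The state consists of an $n$-bit binary number $b$, whose lowest bit is $b[0]$, and registers $i$ and $k$ of $\log n$ and $g$ bits. Each register uses the code of Theorem~\ref{thm:main}. We identify it with its rank in that code, taken modulo $n$ and $2^g$ respectively.

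\medskip
\begin{algorithm}[H]
\caption{WineIncrement \cite{Jansens}}\label{alg:wine}
\eIf{$k=0$ and $b[i]=0$}{
  $b[i]\leftarrow1$ and $k\leftarrow k+1$\;
}{
  \lIf{$k=0$}{$b[i]\leftarrow0$}
  \lIf{$i=n-1$}{$k\leftarrow k+1$}
  $i\leftarrow i+1$\;
}
\end{algorithm}

\begin{thm}\label{thm:lazy}
For every power of two $n\ge2$ and every integer $g\ge1$, some DAT generates a code of dimension $d=n+\log n+g$ with space efficiency at least $1-2^{-g}$. It reads at most $31$ bits on average. Each step reads at most $g+\log n+1$ bits and writes at most $3$.
\end{thm}

\begin{proof}
A step of Algorithm~\ref{alg:wine} reads only $i$, $k$ and $b[i]$, and changes at most one bit of each. This gives the worst-case bounds.

Let a \emph{round} run from one state with $i=k=0$ to the next. While $k=0$, the algorithm adds $1$ to $b$ modulo $2^n$, one bit flip per step. Afterwards each step adds $1$ to $kn+i$, until this wraps around to $0$. If the lowest $0$ of $b$ is in position $j$, the two phases take $j+1$ and $(2^g-1)n-j$ steps. If $b$ has no $0$, they take $n$ and $(2^g-1)n$ steps. The state $b=i=k=0$ first recurs after $2^n$ rounds, so the code through it has length
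\[
L\ge(2^g-1)n2^n=(1-2^{-g})2^d\ge2^{d-1}\ge n2^n .
\]

At every step, test $k=0$ and $i=n-1$ by reading until the first mismatch, and find the successors of both registers. On a uniformly random string this takes at most $2+2+21/4+21/4=29/2$ reads in expectation. The total over the code is thus at most $(29/2)2^d\le29L$. Further reads are needed only when $k=0$, and then at most $\log n+1\le n$ of them. There is one such step for each bit flip in $b$, so there are $\sum_{j=0}^{n-1}2^{n-j}<2^{n+1}$ in all. They add at most $n2^{n+1}\le2L$ reads.
\end{proof}

\begin{corollary}\label{cor:lazy}
If $n\ge2$ is a power of two and $t\log n$ is a positive integer, there is a code of dimension $n+(t+1)\log n$ with space efficiency at least $1-n^{-t}$. It is generated with at most $31$ reads on average, and at most $(t+1)\log n+1$ reads and $3$ writes per step.
\end{corollary}

\begin{proof}
Take $g=t\log n$ in Theorem~\ref{thm:lazy}.
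\end{proof}

These bounds imply those of \cite[Theorem 4.18]{Jansens}, which allows $2c+1$ writes and $12\log^{(2c)}n+O(1)$ reads on average, and those of its two corollaries.

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

The BRGC needs a parity to choose between two inexpensive moves. The crossing \eqref{eq:crossing} joins cycles along those same moves while keeping the direction of every cycle, so no parity has to be computed. This gives optimal space, a single write and a constant average number of reads at once.

\subsection{Future work}

We have not tried to optimize the constant $21/4$. What is the least average that a space-optimal Gray code can achieve as $d$ grows? Our algorithm still reads all $d$ bits on some strings, so it does not settle Fredman's conjecture \cite{Fredman} that every such code must do so.

\end{document}
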